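\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed,hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sh}{\operatorname{sh}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\title{Testing Bayesian Networks without Balancedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study identity testing of Bayesian networks over $\{0,1\}^n$ on a known graph of in-degree $d$. Canonne, Diakonikolas, Kane, and Stewart showed that the sample complexity is $\Theta(2^{d/2}\sqrt n/\eps^2)$ when the reference network is \emph{balanced}. For arbitrary networks the best known upper bound was $\tilde O(2^{d/2}n/\eps^2)$. We give a polynomial-time tester that needs no balancedness and uses
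\[
O\Big(2^{d/2}\max\big\{\sqrt n/\eps^2,\ n^{2/3}/\eps^{4/3}\big\}\Big)
\]
samples. We prove that this is optimal, up to a constant factor, for all $d$ between a polylogarithm of $n$ and $n/2$. For constant $d$ and $\eps$, our tester uses $\tilde O(n^{4/7})$ samples, and we show that $n^{1/2+\Omega(1)}$ samples are necessary already for $d=2$.
\end{abstract}

\section{Introduction}

\subsection{Background}

In identity testing one is given a description of a distribution $Q$ and samples from an unknown distribution $P$. The task is to decide whether $P=Q$ or $\|P-Q\|_1>\eps$. Over $\{0,1\}^n$ this takes exponentially many samples in general~\cite{Pan08}, so some structure has to be assumed. A standard choice is that $P$ and $Q$ are Bayesian networks (Bayes nets) on a known directed acyclic graph (DAG) of in-degree at most $d$.

The first main theorem of Canonne, Diakonikolas, Kane, and Stewart~\cite[Theorem 1]{CDKS20} gives the optimal bound $\Theta(2^{d/2}\sqrt n/\eps^2)$ for this problem when $Q$ is \emph{balanced}. This means that the conditional probabilities of $Q$ are at distance $\tilde\Omega(1/\sqrt n)$ from $0$ and $1$, and that every assignment to the parents of every node has probability $\tilde\Omega(d\eps^2/\sqrt n)$.

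\subsection{This Work: Rare Parental Configurations}

Balancedness is restrictive. It excludes deterministic nodes and rare events. Also, a node with $d$ parents always has a parental assignment of probability at most $2^{-d}$, so for constant $\eps$ the condition forces $d=O(\log n)$. For product distributions one can enforce the balancedness that is needed by adding a little noise to the samples. In a general Bayes net, noise destroys the conditional independences. This leads to the following question.

\begin{question}\label{q}
Do $\tilde O(2^{d/2}\sqrt n/\eps^2)$ samples suffice for every Bayes net on a known graph? If not, what is the right bound?
\end{question}

We show that they do not suffice for any $d\ge2$. We also find the right bound, up to a constant factor, as soon as $d$ is polylogarithmic in $n$.

\subsection{Related Work}

\paragraph{Computer Science}
The closest work is~\cite{CDKS20}. For product distributions ($d=0$), that paper and Daskalakis and Pan~\cite{DP17} obtain $O(\sqrt n/\eps^2)$ with no assumption; see~\cite{BGKV21} for larger alphabets. For general graphs, Daskalakis and Pan localize the squared Hellinger distance to a single node and its parents. With the Hellinger tester of Daskalakis, Kamath, and Wright~\cite{DKW18}, this gives $\tilde O(2^{d/2}n/\eps^2)$ samples without balancedness. To our knowledge this was the best upper bound; it is the one recorded in the recent work~\cite{CPSY26}. When the graph of $P$ is unknown, $\Omega(2^{d/2}n/\eps^2)$ samples are necessary for $d$ up to a small multiple of $\log n$~\cite{CDKS20,BCY22}. Testers for that setting appear in~\cite{CDKS20,CY24,CPSY26}.

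\paragraph{Statistics}
Our statistics are quadratic, like the chi-squared testers of~\cite{CDVV14,ADK15}, and can be viewed as kernel tests~\cite{GBR12}. One of them uses a regularized inverse covariance, as in~\cite{HBM07}. The new ingredient is the construction of the kernels from $Q$. Our lower bounds use the second moment method~\cite{IS03}, the random signs of~\cite{Pan08}, and the device from~\cite{CDKS20} of using some nodes as a pointer to independent instances.

\subsection{Basic Notation and Definitions}

Fix a DAG whose nodes $1,\dots,n$ are topologically sorted. A \emph{configuration} is a pair $k=(i,a)$, where $a$ assigns bits to the parents of node $i$. We write $\Pi_k\subseteq\{0,1\}^n$ for the set of points that \emph{satisfy} $k$, that is, agree with $a$. The number of configurations is $s$, so $n\le s\le 2^dn$. Every point satisfies exactly one configuration of each node.

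A Bayes net $P$ is given by a table $(p_k)$. Given $x_{<i}=(x_1,\dots,x_{i-1})$, the bit $x_i$ equals $1$ with probability $p_k$, where $k$ is the configuration of node $i$ that $x$ satisfies. The table of $Q$ is $(q_k)$. Entries may be arbitrary numbers in $[0,1]$.

An \emph{identity tester} receives the DAG, the table of $Q$, and samples from a Bayes net $P$ on the same DAG. With probability at least $2/3$ it must accept if $P=Q$ and reject if $\|P-Q\|_1>\eps$. Let $m^*(n,d,\eps)$ be the least number of samples that suffices for every $n$-node DAG of in-degree at most $d$ and every $Q$. A tester is \emph{efficient} if it uses $\poly(s,1/\eps)$ arithmetic operations. All implied constants are absolute, and $\log$ is in base $2$.

\section{Our Results and Techniques}

\subsection{Main Results}

Our main theorem answers Question~\ref{q}.

\begin{theorem}[Identity Testing of Arbitrary Fixed-Structure Bayes Nets]\label{thm:main}
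For all $n$, $d$ and $\eps\in(0,1]$, there is an efficient identity tester that uses
\[
O\left(2^{d/2}\max\left\{\frac{\sqrt n}{\eps^2},\ \frac{n^{2/3}}{\eps^{4/3}}\right\}\right)
\]
samples. There are constants $C,\eps_0>0$ such that this bound is optimal, up to a constant factor, whenever $C\log^9 n\le d<n/2$ and $\eps\le\eps_0$.
\end{theorem}

The first term dominates when $\eps\le n^{-1/4}$. In that range balancedness can be dropped at no cost, and the bound is optimal for every $d<n/2$ by the lower bound of~\cite{CDKS20}. For larger $\eps$, dropping it costs a factor $(\eps^4n)^{1/6}$.

For small in-degree the upper bound improves further, but a polynomial gap from the balanced case remains.

\begin{theorem}[Small In-Degree]\label{thm:small}
There is an efficient identity tester that uses
\[
O\left(\frac{\sqrt s}{\eps^2}+\frac{s^{4/7}\log^{1/7}(2s)}{\eps^{9/7}}\right)
\]
samples. On the other hand, $m^*(n,d,\eps)=\Omega\big(2^{d/2}n^{1/2+1/186}\big)$ for all $2\le d<n/2$ and $\eps<1/2$.
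\end{theorem}

Both upper bounds follow from a single statement. It shows that the cost of imbalance is governed by the number of improbable configurations that one sample satisfies.

\begin{theorem}[General Upper Bound]\label{thm:general}
Let $\delta\in(0,1)$ and $\nu\ge0$, and let $m$ be an integer with
\begin{equation}\label{eq:m}
m\ge\sqrt s\,\max\{\delta^{-2},\ \nu^{1/6}\delta^{-4/3}\}.
\end{equation}
Suppose that, with probability at least $1-\delta$, a sample from $Q$ satisfies at most $\nu$ configurations $k$ with $Q(\Pi_k)<24\ln(2s)/m$. Then there is an algorithm that takes $O(m)$ samples, runs in time $\poly(s,m)$, and with probability at least $2/3$ distinguishes $P=Q$ from $\|P-Q\|_1\ge C_0\delta$. Here $C_0>1$ is an absolute constant.
\end{theorem}

Take $\delta=\eps/C_0$. The choice $\nu=n$ is always valid and gives the upper bound in Theorem~\ref{thm:main}. The choice $\nu=24s\ln(2s)/(m\delta)$ is valid by Markov's inequality. For it, \eqref{eq:m} asks that $m\ge\sqrt s/\delta^2$ and $m^7\ge24s^4\ln(2s)/\delta^9$, which gives the upper bound in Theorem~\ref{thm:small}. Finally, $\nu=0$ recovers the identity tester of~\cite[Theorem 1]{CDKS20}, with no condition on the entries $q_k$.

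We do not determine $m^*$ for all $d$ below $C\log^9n$. In particular, for constant $d\ge2$ and constant $\eps$ we only locate the exponent of $n$ between $47/93$ and $4/7$. We also do not treat closeness testing, in which $Q$ is unknown.

\subsection{Organization}

Section~\ref{sec:prelim} states the tools we use, and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:upper} proves Theorem~\ref{thm:general}. Section~\ref{sec:lower} proves the lower bounds. Two general lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Relations between Distances}
Write $\dtv(P,Q)=\frac12\|P-Q\|_1$ and $d_{\mathrm H}(P,Q)^2=\frac12\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$. For $p,q\in[0,1]$ let
\[
h^2(p,q)=(\sqrt p-\sqrt q)^2+(\sqrt{1-p}-\sqrt{1-q})^2 .
\]
The next lemma concerns arbitrary distributions on $\{0,1\}^n$. Part (b) is a variant of the inequalities of Kabanov, Liptser, and Shiryaev~\cite{KLS86}; see also~\cite{Jay09,FHQR24}.

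\begin{lemma}\label{lem:tv}
Let $P$ and $P'$ set $x_i=1$, given $x_{<i}$, with probabilities $r_i(x_{<i})$ and $r'_i(x_{<i})$, respectively. Then
\[
\text{(a)}\ \ \dtv(P,P')\le\E_P\sum_i|r_i-r_i'|,\qquad
\text{(b)}\ \ \dtv(P,P')\le4\,\E_P\min\Big\{1,\Big(\sum_ih^2(r_i,r_i')\Big)^{1/2}\Big\}.
\]
\end{lemma}

For a configuration $k$ of node $i$, put
\[
t_k=p_k(1-q_k)+q_k(1-p_k),\qquad \theta_k=(p_k-q_k)/t_k,\qquad h_k^2=h^2(p_k,q_k).
\]
Here and below $0/0=0$. We have $|\theta_k|\le1$ and $t_k\le\min\{1,\,p_k+q_k,\,2-p_k-q_k\}$. Since $(\sqrt p-\sqrt q)^2\le(p-q)^2/(p+q)$, it follows that
\begin{equation}\label{eq:h}
h_k^2\le2t_k\theta_k^2\le2\theta_k^2 .
\end{equation}
If $f(y)$ depends only on $y_{<i}$ and vanishes outside $\Pi_k$, then
\begin{equation}\label{eq:bias}
\E_P\big[f\,|y_i-q_k|\big]=t_k\,\E_Pf,\qquad
\E_P\big[f\,(y_i-q_k)\big]=\theta_k\,\E_P\big[f\,|y_i-q_k|\big].
\end{equation}

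\paragraph{Kernel Tests}
A \emph{kernel} is a function $\Gamma(x,y)=\langle\phi(x),\phi(y)\rangle$, where $\phi$ maps $\{0,1\}^n$ to a Euclidean space. Its \emph{signal} and its \emph{cost} for sample size $m$ are
\[
\Delta(\Gamma)=\|\E_P\phi-\E_Q\phi\|^2,\qquad
\cost(\Gamma)=\frac{\|\Gamma\|_Q}{m}+\frac{\max_y\Gamma(y,y)}{m^2},
\]
where $\|\Gamma\|_Q^2=\E_{x,y\sim Q}\Gamma(x,y)^2$. The signal is linear in $\Gamma$. The point of the next lemma is that it requires no variance bound under $P$.

\begin{lemma}\label{lem:kernel}
There is a constant $C_1$ such that, for every kernel $\Gamma$ and every $\tau\ge\cost(\Gamma)$ with $\tau>0$, some test using $O(m)$ samples has the following guarantees. It accepts with probability at least $0.99$ if $P=Q$, and rejects with probability at least $0.99$ if $\Delta(\Gamma)\ge C_1\tau$. It performs $O(m^2)$ evaluations of the centered kernel $\langle\phi(x)-\E_Q\phi,\phi(y)-\E_Q\phi\rangle$, each to additive error $\tau$.
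\end{lemma}

\paragraph{Known Bounds}
We use two earlier results.

\begin{fact}[{\cite[Theorem 1]{DKW18}}]\label{fact:dkw}
Given a distribution $\bar Q$ on $M$ points and $\eta>0$, one can distinguish $\bar P=\bar Q$ from $d_{\mathrm H}(\bar P,\bar Q)\ge\eta$, with probability $0.99$ and in polynomial time, using $O(\sqrt M/\eta^2)$ samples from $\bar P$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{CDKS20}}]\label{fact:cdks}
For $d<n/2$ and $\eps$ below an absolute constant, $m^*(n,d,\eps)=\Omega(2^{d/2}\sqrt n/\eps^2)$.
\end{fact}

\section{From Balanced to Arbitrary Bayes Nets: an Overview}\label{sec:overview}

This section is informal, and takes $\eps$ to be constant.

\paragraph{The Tester}
Information about a rare configuration comes from \emph{collisions}, that is, pairs of samples that both satisfy it. A chi-squared test checks whether colliding samples give correlated values to the node. The difficulty is that $P$ can alter earlier tables too, so that the configurations it has perturbed become $r$ times less likely. The test then needs $r\sqrt s$ samples.

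A second test looks for this depletion by counting collisions. Its variance is large when samples that collide once tend to collide many times. We call an occurrence of a configuration in a sample \emph{sparse} if the expected number of such further collisions, suitably weighted, is at most a threshold $\Lambda$. On sparse occurrences the second test needs $\sqrt{s\Lambda}/r$ samples. Whatever $r$ is, one of the two tests succeeds once $m^2\gg s\sqrt\Lambda$.

If the occurrence in $x$ is \emph{dense}, then many points that share the configuration with $x$ resemble $x$ elsewhere too. The third test works in this neighborhood of $x$, and uses only the at most $n$ configurations that $x$ satisfies. Within the neighborhood, a perturbed configuration either keeps its mass, so that its bias is visible, or loses it, which is also visible. Averaging over $x$ gives a test that needs $\sqrt{sn/\Lambda}$ samples. The choice $\Lambda=n^{2/3}$ yields $m=\sqrt s\,n^{1/6}$.

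\paragraph{The Lower Bound}
The hard network first picks a \emph{source}, which determines the configurations of many fair coins. Each coin configuration can be reached from $R$ sources. The alternative biases a sparse set of these configurations and makes most of the sources that lead to them impossible. We arrange that the deleted sources are few, because each of them leads to many biased configurations. A surviving source leads to at most one. Each deletion is offset by doubling the probability of a twin source, and the choices between twins are pairwise independent. This hides the deletions and multiplies the sample complexity by $\sqrt R$. The construction allows $R$ to be as large as $n^{1/3}$.

\section{Identity Testing Algorithm}\label{sec:upper}

In this section we prove Theorem~\ref{thm:general}. Put $\varrho=\sqrt s/m$ and $\Lambda=(\delta/\varrho)^4$. By~\eqref{eq:m},
\begin{equation}\label{eq:params}
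\varrho\le\delta^2,\qquad \Lambda\ge\delta^{-4},\qquad \nu\varrho^6\le\delta^8 .
\end{equation}
The algorithm is shown in Figure~\ref{fig:alg}. Its first step is specified with some slack, so that it can be carried out by simulating $Q$.

\begin{figure}[ht]
\begin{framed}
\begin{description}
\item[Input] A DAG, the table of $Q$, parameters $\delta,\nu,m$, and sample access to $P$.
\item[1.] Using $Q$ alone, classify the configurations as frequent or rare, and construct the kernels $\Gamma_1,\Gamma_2,\Gamma_3$.
\item[2.] Run the test of Lemma~\ref{lem:freq} on the frequent configurations.
\item[3.] Run the test of Lemma~\ref{lem:kernel} on $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$, with $\tau$ equal to $2\varrho$, $6\delta^2/\varrho$ and $210\Lambda\delta^2$, respectively.
\item[4.] Return \textsf{accept} if all four tests accept, and \textsf{reject} otherwise.
\end{description}
\end{framed}
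\caption{Identity testing against an arbitrary Bayes net of known structure.}\label{fig:alg}
\end{figure}

\subsection{Frequent Configurations}

Fix numbers $\pi_k$ with $Q(\Pi_k)-1/m\le\pi_k\le Q(\Pi_k)$. Call $k$ \emph{frequent} if $\pi_k\ge12\ln(2s)/m$, and \emph{rare} otherwise. A frequent configuration has $Q(\Pi_k)\le2\pi_k$. A rare one has $Q(\Pi_k)<24\ln(2s)/m$. Let
\[
\Delta_0=\sum_{k\text{ frequent}}\pi_kh_k^2 .
\]
As in~\cite{CDKS20}, we extract independent observations by using only the first few samples that satisfy each configuration.

\begin{lemma}\label{lem:freq}
For some constant $C_2$, a test using $8m$ samples accepts with probability at least $0.98$ if $P=Q$, and rejects with probability at least $0.98$ if $\Delta_0\ge C_2\delta^2$.
\end{lemma}

\begin{proof}
If no configuration is frequent, accept. Otherwise let $T=\sum_{k\text{ frequent}}\pi_k$, so that $mT\ge1$. Let $\bar P$ be the law of $(k,v)$, where the frequent configuration $k$ is chosen with probability $\pi_k/T$ and then $v\sim\operatorname{Bern}(p_k)$. Define $\bar Q$ in the same way. Then $d_{\mathrm H}(\bar P,\bar Q)^2=\Delta_0/(2T)$. By Fact~\ref{fact:dkw}, for large enough $C_2$ it suffices to have $\lceil mT\rceil\ge\sqrt s\,T/\delta^2$ samples from $\bar P$.

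Draw that many indices $k$, and draw $8m$ samples from $P$. Pair the $j$th occurrence of $k=(i,a)$ with bit $i$ of the $j$th sample that satisfies $k$. Reject if there is no such sample.

We may generate the samples from $P$ by attaching an independent infinite $\operatorname{Bern}(p_k)$ sequence to each $k$, and reading its next entry whenever $k$ is satisfied. The test requests initial segments of these sequences, and the requests are independent of the sequences. So, unless the test has already rejected, the pairs coincide with independent samples from $\bar P$.

Finally, suppose $P=Q$. By Chernoff bounds, each $k$ is requested at most $4m\pi_k$ times and satisfied at least $4m\pi_k$ times, except with total probability $2s(2s)^{-8}<0.01$.
\end{proof}

\subsection{Rare Configurations}

\paragraph{Preprocessing}
We define a function $e_k$ and a weight $w_k$ for every rare $k$, one node at a time. Write $k\prec i$ if $k$ is a rare configuration of a node before $i$. Given the earlier definitions, set
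\[
b_i(x)=1+\frac1s\sum_{k\prec i}\frac{|e_k(x)|}{w_k},\qquad
\kappa_i(x,y)=\sum_{k\prec i}\frac{|e_k(x)|\,|e_k(y)|}{w_k}.
\]
These will depend only on $x_{<i}$ and $y_{<i}$.

Let $k$ be a rare configuration of node $i$. Let $A_k$ be the set of $x\in\Pi_k$ that have $b_i(x)\le1/\delta$ and satisfy at most $\nu$ rare configurations of the nodes $1,\dots,i$. For $x\in A_k$ define
\[
\mu_k(x)=\E_{y\sim Q}\big[\kappa_i(x,y)\,\one_{A_k}(y)\,|y_i-q_k|\big].
\]
Partition $A_k$ into a \emph{sparse} part $S_k$ and a \emph{dense} part $D_k$, with membership depending only on $x_{<i}$, so that
\begin{equation}\label{eq:split}
\mu_k(x)\le2\Lambda\,b_i(x)^{-3/2}\ \text{ on }S_k,\qquad
\mu_k(x)\ge\Lambda\,b_i(x)^{-3/2}\ \text{ on }D_k .
\end{equation}
Finally, put $e_k(x)=\one_{S_k}(x)(x_i-q_k)$, and choose $w_k$ with
\begin{equation}\label{eq:w}
\E_Q|e_k|+1/s\le w_k\le\E_Q|e_k|+2/s .
\end{equation}
Write $b=b_{n+1}$ and $\kappa=\kappa_{n+1}$. Both $b_i$ and $\kappa_i$ are nondecreasing in $i$. The increments of $b_i$ are at most $1$, and they vanish once $b_i>1/\delta$. Hence
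\begin{equation}\label{eq:b}
b(x)\le1+1/\delta,\qquad \E_Qb\le2,\qquad \kappa(x,y)\le s\,(b(x)-1)\le s/\delta .
\end{equation}

The sparsity condition is designed to give the following bound, which is uniform in $x$.

\begin{lemma}\label{lem:row}
For every $x$ we have $\E_{y\sim Q}\,\kappa(x,y)^2\le25\Lambda s$.
\end{lemma}

\begin{proof}
Expand $\kappa^2=\sum_i\big(2\kappa_i(\kappa_{i+1}-\kappa_i)+(\kappa_{i+1}-\kappa_i)^2\big)$. The $i$th term vanishes unless $x\in S_k$ for a configuration $k$ of node $i$. In that case its expectation over $y$ is at most
\[
\frac{|e_k(x)|}{w_k}\big(2\mu_k(x)+1\big)\le s\,(b_{i+1}-b_i)\big(4\Lambda b_i^{-3/2}+1\big),
\]
where $b_i=b_i(x)$. Since $b_{i+1}\le2b_i$, we have $\sum_i(b_{i+1}-b_i)b_i^{-3/2}\le2^{3/2}\int_1^\infty t^{-3/2}\,dt\le6$. The total is thus at most $24\Lambda s+s/\delta\le25\Lambda s$.
\end{proof}

\paragraph{The Sparse Part}
The first two kernels are
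\[
\Gamma_1(x,y)=\sum_{k\text{ rare}}\frac{e_k(x)e_k(y)}{w_k},\qquad \Gamma_2=\kappa .
\]
Their signals are
\[
\Delta_1=\sum_{k\text{ rare}}\frac{(\E_Pe_k)^2}{w_k},\qquad
\Delta_2=\sum_{k\text{ rare}}\frac{(\E_P|e_k|-\E_Q|e_k|)^2}{w_k}.
\]

\begin{lemma}\label{lem:cost12}
We have $\cost(\Gamma_1)\le2\varrho$ and $\cost(\Gamma_2)\le6\delta^2/\varrho$.
\end{lemma}

\begin{proof}
Under $Q$, functions $e_k$ of different nodes are orthogonal martingale differences, and those of the same node have disjoint supports. Since $\E_Qe_k^2\le w_k$, we get $\|\Gamma_1\|_Q^2\le s$. Lemma~\ref{lem:row} gives $\|\Gamma_2\|_Q\le5\sqrt{\Lambda s}$. By~\eqref{eq:b}, both diagonals are at most $s/\delta$. The costs are therefore at most $\varrho+\varrho^2/\delta$ and $5\delta^2/\varrho+\varrho^2/\delta$. Now use~\eqref{eq:params}.
\end{proof}

\paragraph{The Dense Part}
Fix a point $x$ and let $K(x)=\{k:x\in D_k\}$. This set has at most $\nu$ elements, all at different nodes. For $k\in K(x)$ at node $i$, define
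\[
f_{x,k}(y)=\frac{\kappa_i(x,y)\,\one_{A_k}(y)\,(y_i-q_k)}{\sqrt{\mu_k(x)}} .
\]
Then $\E_Qf_{x,k}=0$ and $\E_Q|f_{x,k}|=\sqrt{\mu_k(x)}$. Let $F_x(y)\in\R^{2|K(x)|}$ be the column vector listing $f_{x,k}(y)$ and $|f_{x,k}(y)|$ for all $k\in K(x)$. It vanishes when $\kappa(x,y)=0$. Set
\[
G_x=\E_{y\sim Q}\frac{F_x(y)F_x(y)^{\top}}{\kappa(x,y)},\qquad
\Gamma^x(y,y')=F_x(y)^{\top}(I+G_x)^{-1}F_x(y'),\qquad
\Gamma_3=\E_{x\sim Q}\big[\sqrt{b(x)}\,\Gamma^x\big].
\]
Each $\Gamma^x$ is positive semidefinite, so $\Gamma_3$ is a kernel. Let $\Delta_3$ be its signal.

\begin{lemma}\label{lem:cost3}
We have $\cost(\Gamma_3)\le210\Lambda\delta^2$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\Gamma_3(y,y')^2\le\E_x\big[\kappa(x,y)\kappa(x,y')\big]\cdot\E_x\left[\frac{b(x)\,\Gamma^x(y,y')^2}{\kappa(x,y)\kappa(x,y')}\right].
\]
The first factor is at most $25\Lambda s$, by Lemma~\ref{lem:row} and the symmetry of $\kappa$. For fixed $x$,
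\[
\E_{y,y'\sim Q}\frac{\Gamma^x(y,y')^2}{\kappa(x,y)\kappa(x,y')}=\operatorname{tr}\big(((I+G_x)^{-1}G_x)^2\big)\le2\nu .
\]
As $\E_Qb\le2$, we obtain $\|\Gamma_3\|_Q^2\le100\Lambda s\nu$.

Next, \eqref{eq:split} gives $\Gamma^x(y,y)\le\|F_x(y)\|^2\le2\nu\,\kappa(x,y)^2b(x)^{3/2}/\Lambda$. Using $b\le2/\delta$ and Lemma~\ref{lem:row}, we get $\Gamma_3(y,y)\le200\nu s/\delta^2$. Hence
\[
\cost(\Gamma_3)\le10\varrho\sqrt{\Lambda\nu}+200\nu\varrho^2/\delta^2 .
\]
Since $\nu\varrho^6\le\delta^8$, both $\varrho\sqrt{\Lambda\nu}$ and $\nu\varrho^2/\delta^2$ are at most $\delta^6/\varrho^4=\Lambda\delta^2$.
\end{proof}

\begin{lemma}\label{lem:signal3}
Let $\Theta(x)=\sum_{k\in K(x)}\theta_k^2$. Then $\E_Q\min\{1,\sqrt\Theta\}\le4\sqrt{\Delta_3/\Lambda}$.
\end{lemma}

\begin{proof}
Fix $x$ and let $v=\E_PF_x-\E_QF_x$. For every vector $z$, Cauchy--Schwarz gives
\begin{equation}\label{eq:dual}
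\Delta(\Gamma^x)=v^{\top}(I+G_x)^{-1}v\ge\frac{\langle v,z\rangle^2}{\|z\|^2+z^{\top}G_xz}.
\end{equation}
If $k\in K(x)$ is at node $i$, the definition of $\mu_k$ shows that
\begin{equation}\label{eq:diag}
\E_{y\sim Q}\big[f_{x,k}(y)^2/\kappa_i(x,y)\big]\le1 .
\end{equation}

\emph{Case 1: some $k\in K(x)$ has $\E_P|f_{x,k}|\le\frac12\sqrt{\mu_k(x)}$.} Let $z$ be the unit vector of the coordinate $|f_{x,k}|$. By~\eqref{eq:diag} we have $z^{\top}G_xz\le1$, so $\Delta(\Gamma^x)\ge\mu_k(x)/8$.

\emph{Case 2: there is no such $k$.} Let $z_k=\E_Pf_{x,k}$ on the signed coordinates, and $z=0$ on the others. Then $\langle v,z\rangle=\|z\|^2$. By~\eqref{eq:bias}, $z_k^2\ge\theta_k^2\mu_k(x)/4$.

We claim that $z^{\top}G_xz\le\|z\|^2$. Let $M_i(y)$ be the sum of $z_kf_{x,k}(y)$ over the $k\in K(x)$ at nodes up to $i$. This is a martingale under $Q$. The weight $\kappa_i=\kappa_i(x,y)$ is determined by $y_{<i}$, and $M_i=0$ whenever $\kappa_i=0$. Therefore
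\[
\E_Q\frac{M_i^2}{\kappa_{i+1}}\le\E_Q\frac{M_i^2}{\kappa_i}=\E_Q\frac{M_{i-1}^2}{\kappa_i}+\E_Q\frac{(M_i-M_{i-1})^2}{\kappa_i}.
\]
Summing over $i$ and using~\eqref{eq:diag} proves the claim. Now~\eqref{eq:dual} gives $\Delta(\Gamma^x)\ge\frac18\sum_{k\in K(x)}\theta_k^2\mu_k(x)$.

In both cases, \eqref{eq:split} yields $\Delta(\Gamma^x)\ge\frac18\Lambda\,b(x)^{-3/2}\min\{1,\Theta(x)\}$. Consequently
\[
\big(\E_Q\min\{1,\sqrt\Theta\}\big)^2\le\E_Qb\cdot\E_Q\frac{\min\{1,\Theta\}}{b}\le\frac{16\Delta_3}{\Lambda}.\qedhere
\]
\end{proof}

\subsection{Proof of Correctness}

The four signals together control the distance between $P$ and $Q$.

\begin{lemma}\label{lem:control}
We have $\dtv(P,Q)=O\big(\delta+\sqrt{\Delta_0}+\sqrt{\Delta_1(1+\Delta_2)}+\sqrt{\Delta_3/\Lambda}\big)$.
\end{lemma}

\begin{proof}
Call a rare configuration $k$ \emph{depleted} if $\E_P|e_k|<w_k/4$. We pass from $P$ to $Q$ through two intermediate distributions, which need not be Bayes nets on the given DAG. Both generate $x$ one bit at a time. Suppose the current node is in configuration $k$.
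\begin{itemize}
\item $P'$ uses $q_k$ if $k$ is depleted and $x\in S_k$. Otherwise it uses $p_k$.
\item $P''$ uses $q_k$ if $k$ is rare and $x\in S_k$. Otherwise it uses $p_k$.
\end{itemize}
These rules are well defined, because membership in $S_k$ depends only on the earlier bits.

\emph{From $P$ to $P'$.} If $k$ is depleted and $w_k\ge4/s$, then~\eqref{eq:w} gives $\E_Q|e_k|\ge w_k/2$. So $k$ contributes at least $w_k/16$ to $\Delta_2$. It follows that the depleted configurations have total weight at most $4+16\Delta_2$. By Lemma~\ref{lem:tv}(a) and Cauchy--Schwarz,
\[
\dtv(P,P')\le\sum_{k\text{ depleted}}|\E_Pe_k|\le\sqrt{\Delta_1(4+16\Delta_2)} .
\]

\emph{From $P'$ to $P''$.} Let $H(x)=\sum_k\one_{S_k}(x)h_k^2$, summed over the rare $k$ that are not depleted. By~\eqref{eq:h} and~\eqref{eq:bias},
\[
\E_PH\le2\sum_k\theta_k^2\,\E_P|e_k|=2\sum_k\frac{(\E_Pe_k)^2}{\E_P|e_k|}\le8\Delta_1 .
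\]
Lemma~\ref{lem:tv}(b) now gives
\[
\dtv(P',P'')\le4\,\E_{P'}\min\{1,\sqrt H\}\le4\dtv(P,P')+4\sqrt{8\Delta_1}.
\]

\emph{From $P''$ to $Q$.} These differ only at steps where $k$ is frequent, or $x\in D_k$, or $k$ is rare and $x\in\Pi_k\setminus A_k$. A step of the last kind requires that $b(x)>1/\delta$ or that $x$ satisfy more than $\nu$ rare configurations. By~\eqref{eq:b} and the hypothesis of Theorem~\ref{thm:general}, this has probability at most $3\delta$ under $Q$. Apply Lemma~\ref{lem:tv}(b) with the expectation taken under $Q$, and use~\eqref{eq:h}:
\[
\dtv(Q,P'')\le4\Big(3\delta+\sqrt{2\Delta_0}+\sqrt2\,\E_Q\min\{1,\sqrt\Theta\}\Big).
\]
Lemma~\ref{lem:signal3} and the triangle inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:cost12} and~\ref{lem:cost3}, the values of $\tau$ in Figure~\ref{fig:alg} are admissible. If $P=Q$, all four tests accept with probability at least $0.95$. For soundness, suppose that none of the four signals reaches the level at which its test is guaranteed to reject. Then
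\[
\Delta_0=O(\delta^2),\qquad \Delta_1=O(\varrho),\qquad \Delta_2=O(\delta^2/\varrho),\qquad \Delta_3=O(\Lambda\delta^2).
\]
Since $\varrho\le\delta^2$, Lemma~\ref{lem:control} gives $\|P-Q\|_1<C_0\delta$ for a constant $C_0$. Thus, if $\|P-Q\|_1\ge C_0\delta$, one of the tests rejects with probability at least $0.98$.

It remains to bound the running time. All the estimates below use $\poly(s,m)$ fresh samples simulated from $Q$, and are simultaneously correct with probability at least $0.99$.

The numbers $\pi_k$ and $w_k$ are suitably shifted empirical averages. To partition $A_k$, draw a reference sample, let $\hat\mu_k(x)$ be the corresponding empirical average, and put $x$ in $D_k$ exactly when $\hat\mu_k(x)\ge\frac32\Lambda b_i(x)^{-3/2}$. Since $\kappa_i\le s/\delta$, Hoeffding's inequality and a union bound over the $2^n$ points give $|\hat\mu_k-\mu_k|\le1/2$ everywhere. As $\Lambda b_i^{-3/2}\ge1$ on $A_k$, condition~\eqref{eq:split} holds. We store the reference points together with their values $e_k$. Then, for any new $x$, all values $e_k(x)$ and all memberships can be computed node by node in polynomial time. This evaluates $\Gamma_1$ and $\Gamma_2$ exactly.

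On $D_k$ we have $\mu_k\ge1$. The entries of $F_x$ and $F_xF_x^{\top}/\kappa$ are therefore polynomially bounded. Moreover, $G\mapsto(I+G)^{-1}$ is $1$-Lipschitz in operator norm on positive semidefinite matrices. So sampling $x$, and then estimating $\mu_k(x)$ and $G_x$, evaluates $\Gamma_3$ to any inverse polynomial accuracy. The centering terms are estimated in the same way. Each $\tau$ is at least $1/m$, so this accuracy suffices for Lemma~\ref{lem:kernel}.
\end{proof}

\section{Sample Complexity Lower Bounds}\label{sec:lower}

Both lower bounds come from one construction. The notation of this section is independent of Section~\ref{sec:upper}.

\subsection{A Family of Hard Instances}

A \emph{hash system} consists of the following:
\begin{itemize}
\item a space of \emph{labels} $\cL=\F_2^h$, with $h\ge1$;
\item linear maps $H_1,\dots,H_\beta$ from $\cL$ to a finite $\F_2$-vector space $\Sigma$;
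\item a random subspace $W\subseteq\cL$.
\end{itemize}
We put $R=2^h$, $B=2^\beta$ and $N=2^{\beta|\Sigma|}$. With $W'$ an independent copy of $W$, we define
\[
\alpha=\E\sum_{V\in\cL/W,\ V\neq W}2^{-|\{a\,:\,0\notin H_a(V)\}|},\qquad \gamma=\E|W\cap W'| .
\]
Thus $\alpha$ is small when the maps $H_a$ separate different cosets of $W$, and $\gamma$ is small when $W$ is spread out.

\begin{proposition}\label{prop:hard}
Suppose that a hash system, a number $\theta\in(0,1]$ and an integer $d$ satisfy
\[
R\le B^2,\qquad \gamma\le9,\qquad \alpha^2RB\le8\theta^4,\qquad 2^{d-1}\ge N^2R^2B/\theta^4 .
\]
Then there is a DAG of in-degree $d$, with $d-1+h$ roots and at most $\log N+4R+BR$ other nodes, and a Bayes net $Q$ on it, such that distinguishing $P=Q$ from $\|P-Q\|_1\ge\theta/2$ requires $\Omega(2^{d/2}R\sqrt B/\theta^2)$ samples.
\end{proposition}

The rest of this subsection proves the proposition.

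\paragraph{The Reference Network}
Let $G=2^{d-1}/N$, which is a power of two. Let $\mathcal U=(\F_2^\Sigma)^\beta$, so that $|\mathcal U|=N$. For $i\in\F_2^\beta$ and $\ell\in\cL$, let $\sh_i(\ell)\in\mathcal U$ be the element whose $a$th block is $i_a$ times the indicator vector of the point $H_a(\ell)$. The network $Q$ has four groups of nodes.
\begin{enumerate}
\item The roots are uniform bits. They encode a pointer $\iota\in[G]$, an element $u\in\mathcal U$, and a label $\ell\in\cL$.
\item For each $\ell'\in\cL$ there is a \emph{selector}, which computes $\one[\ell=\ell']$, and a \emph{switch}. The parents of the switch are its selector, $\iota$ and $u$. The switch is $0$ if its selector is off, and uniform otherwise. A chain of two-input XOR gates computes the value $y\in\F_2$ of the selected switch.
\item Deterministic nodes compute $y_c=y+\langle c,\ell\rangle$ for each $c\in\cL$, and the bits of $u'=u+\sh_{(1,\dots,1)}(\ell)$. Each has $h+1$ parents.
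\item For each $(i,c)\in\F_2^\beta\times\cL$ there is a \emph{coin}, which is uniform on $\{\pm1\}$. Its parents are $\iota$, $y_c$, and, for each $a$, the block $u_a$ if $i_a=0$ or the block $u_a'$ if $i_a=1$. These blocks spell out $u+\sh_i(\ell)$.
\end{enumerate}
Switches and coins have $\log G+\log N+1=d$ parents, and $h+1\le d$. The number of nodes is as claimed.

Call a pair $(\ell,u)$ a \emph{source}, and a pair $t=(i,\tau)\in\F_2^\beta\times\mathcal U$ a \emph{site}. The source $(\ell,u)$ \emph{touches} the $B$ sites $(i,u+\sh_i(\ell))$. Each site is touched by exactly one source of each label.

A configuration $(\iota,y_c,\tau)$ of the coin $(i,c)$ specifies the site $(i,\tau)$ and the affine function
\[
\psi(\ell')=y_c+\langle c,\ell'\rangle .
\]
In any sample, the $R$ coins with a given $i$ are all at the same site. Their functions $\psi$ are exactly the $R$ affine functions with $\psi(\ell)=y$.

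\paragraph{The Alternatives}
We define a random Bayes net $P$ on the same DAG. The following choices are made independently for each value of $\iota$, which we omit from the notation.

\emph{Marks.} Draw $W$. For each coset $U\in\cL/W$, draw an independent uniform $z_U\in\F_2^\beta$. The site $(i,\tau)$ is \emph{marked by $U$} if
\begin{equation}\label{eq:mark}
\sum_{v\in H_a(U)}\tau_a(v)=z_{U,a}\qquad\text{for all }a,
\end{equation}
where $H_a(U)$ is regarded as a set. A source $(\ell,u)$ is \emph{blocked} if it touches a site marked by a coset other than $\ell+W$.

\begin{claim}\label{cl:mark}
Each source $(\ell,u)$ touches exactly one site marked by $\ell+W$, and is blocked with probability at most $\alpha$.
\end{claim}

\begin{proof}
At $\tau=u+\sh_i(\ell)$, the left side of~\eqref{eq:mark} equals
\[
\sum_{v\in H_a(U)}u_a(v)+i_a\,\one[0\in H_a(U+\ell)] .
\]
If $U=\ell+W$, the equations determine $i$ uniquely. In general, they have a solution $i$ with probability $2^{-|\{a\,:\,0\notin H_a(U+\ell)\}|}$ over $z_U$. Sum over $U\ne\ell+W$.
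\end{proof}

\emph{Signs.} Fix a basis of $\Sigma$. Independently of the marks, draw a uniform affine function $\varphi:\cL\to\F_2$, uniform bits $r_a$, and uniform vectors $g_{a,v}\in\Sigma$ for $v\in\Sigma$. Define
\[
\sigma(\ell,u)=\varphi(\ell)+\sum_a\sum_{v\in\Sigma}u_a(v)\big(r_a+\langle g_{a,v},H_a(\ell)+v\rangle\big).
\]
For a site $t=(i,\tau)$, let $\varphi_t(\ell)=\sigma(\ell,\tau+\sh_i(\ell))$. This is the sign of the source with label $\ell$ that touches $t$.

\begin{claim}\label{cl:sign}
The bits $\sigma(\ell,u)$ are uniform and pairwise independent. Each $\varphi_t$ is a uniformly distributed affine function.
\end{claim}

\begin{proof}
The term $\varphi$ gives uniformity, and also independence of two sources with different labels. Consider two sources with the same label $\ell$ whose second components differ in block $a$. If they differ at some $v\ne H_a(\ell)$, then $g_{a,v}$ makes the sum of their signs uniform. Otherwise $r_a$ does.

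For fixed $u$, the function $\sigma(\cdot,u)$ is affine, and it is uniform because of $\varphi$. Flipping the bit $u_a(H_a(\ell))$ changes $\sigma(\ell,u)$ by $r_a$. Hence $\varphi_t(\ell)=\sigma(\ell,\tau)+\sum_ai_ar_a$, and the second assertion follows.
\end{proof}

\emph{Tables.} Draw an independent uniform $\zeta_t\in\{\pm1\}$ for each site. The table of $P$ differs from that of $Q$ in two ways.
\begin{itemize}
\item If $(\ell,u)$ is blocked, then switch $\ell$, when selected and given $u$, equals $\sigma(\ell,u)+1$.
\item A coin configuration with site $t$ and function $\psi$ has mean $\theta\zeta_t$ if $t$ is marked by some coset and $\psi=\varphi_t$.
\end{itemize}

\paragraph{Distance from $Q$}
Write $P/Q=1+g$ on the support of $Q$, which contains that of $P$. A touched site $t$ contributes a biased coin exactly when it is marked and $y=\varphi_t(\ell)=\sigma(\ell,u)$. So under $P$ a blocked source never produces a biased coin. By Claim~\ref{cl:mark}, an unblocked source touches a unique marked site $t$. Let $\xi_t$ be the value of the coin at $t$ whose index $c$ is the linear part of $\varphi_t$. Then
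\begin{equation}\label{eq:g}
g=\begin{cases}
-(-1)^{y+\sigma(\ell,u)}&\text{if $(\ell,u)$ is blocked,}\\
\one[y=\sigma(\ell,u)]\,\theta\zeta_t\xi_t&\text{otherwise.}
\end{cases}
\end{equation}
In particular $|g|\le1$, and every $P$ in the family has $\|P-Q\|_1=\E_Q|g|\ge\theta/2$.

\paragraph{Indistinguishability}
Let $P'$ be an independent copy of $P$, and use primes for its data. The variables $X_\iota=\E_Q[gg'\mid\iota]$ are independent and identically distributed, and lie in $[-1,1]$. Let $X$ denote one of them.

\begin{claim}\label{cl:X}
We have $\E X=0$ and $\E X^2\le13\theta^4/(NR^2B)$.
\end{claim}

\begin{proof}
Average the product of two expressions~\eqref{eq:g} over the coins and over $y$. A source that is blocked in exactly one of $P,P'$ contributes zero. A source that is blocked in neither contributes only if its marked site $t$ is the same in both and $\varphi_t=\varphi'_t$. Thus $X=Y+Z$, where
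\[
Y=\frac1{RN}\sum_{\substack{(\ell,u)\text{ blocked}\\\text{in both}}}(-1)^{\sigma(\ell,u)+\sigma'(\ell,u)},\qquad
Z=\frac{\theta^2}{2RN}\sum_t\zeta_t\zeta_t'\,\one[\varphi_t=\varphi_t']\,M_t .
\]
Here $M_t$ counts the sources that are unblocked and have marked site $t$ in both $P$ and $P'$. The marks, the signs $\sigma$ and the variables $\zeta_t$ are independent, so $\E Y=\E Z=\E[YZ]=0$. By Claims~\ref{cl:mark} and~\ref{cl:sign},
\[
\E Y^2\le\frac{\alpha^2}{RN}\le\frac{8\theta^4}{NR^2B}.
\]

Next, $M_t$ is at most the number of labels $\ell$ such that $t$ is marked by $\ell+W$ in $P$ and by $\ell+W'$ in $P'$. Given $W$, the cosets mark $t$ independently, each with probability $1/B$. Hence
\[
\E M_t^2\le\sum_{\ell,\ell'}\left(\frac{\Pr[\ell+\ell'\in W]}{B}+\frac1{B^2}\right)^2\le\frac{2R\gamma}{B^2}+\frac{2R^2}{B^4}\le\frac{4R\gamma}{B^2}.
\]
We used $\sum_\ell\Pr[\ell\in W]^2=\gamma\ge1$ and $R\le B^2$. There are $BN$ sites, and $\Pr[\varphi_t=\varphi'_t]=1/(2R)$ by Claim~\ref{cl:sign}. Therefore
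\[
\E Z^2\le\frac{\theta^4}{4R^2N^2}\cdot BN\cdot\frac1{2R}\cdot\frac{4R\gamma}{B^2}\le\frac{5\theta^4}{NR^2B}.\qedhere
\]
\end{proof}

Now let $m\le\frac1{12}\sqrt{GNR^2B}/\theta^2$. The hypothesis on $d$ says that $G\ge NR^2B/\theta^4$, so $m\le G$. Using $\exp(x)\le1+x+x^2$ for $|x|\le1$, we get
\[
1+\chi^2\big(\E P^{\otimes m}\,\big\|\,Q^{\otimes m}\big)=\E\Big(1+\frac1G\sum_\iota X_\iota\Big)^m\le\big(\E\exp(mX/G)\big)^G\le\exp\Big(\frac{m^2\,\E X^2}{G}\Big)\le\exp\Big(\frac{13}{144}\Big).
\]
So $\dtv(\E P^{\otimes m},Q^{\otimes m})\le\frac12\sqrt{\chi^2}<1/3$, and no tester with $m$ samples succeeds. Since $GN=2^{d-1}$, Proposition~\ref{prop:hard} follows.\qed

\subsection{The Case of Large Degree}

For the sharp bound we need a well-spread subspace $W$ with $\sqrt R$ cosets, and short hashes that tell the cosets apart. We use a polynomial version of the fingerprinting protocol for integer inner products in~\cite{CLV19}.

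\begin{lemma}\label{lem:hash}
For all integers $D,\beta\ge1$ there is a hash system with $h=6D$, $|\Sigma|\le(6D\beta)^4$, $\alpha^2\le8R/B^2$ and $\gamma\le9$.
\end{lemma}

\begin{proof}
Let $\cL$ be the space of tuples $(\ell_0,\ell_1,\ell_2,\ell_3)$ of polynomials over $\F_2$ with $\deg\ell_0<3D$ and $\deg\ell_j<D$ for $j\ge1$. Draw $\lambda_1,\lambda_2,\lambda_3$ uniformly among the polynomials of degree less than $2D$, and let
\[
W=\{\ell:\ell_0+\lambda_1\ell_1+\lambda_2\ell_2+\lambda_3\ell_3=0\}.
\]
This subspace has $2^{3D}=\sqrt R$ cosets.

\emph{The bound on $\alpha$.} Let $\F$ be a field of characteristic two with $3D\beta\le|\F|\le6D\beta$, and let $\Sigma=\F^4$. Let $H_a$ evaluate the four polynomials at a point $\omega_a\in\F$. On a coset $V\ne W$, the expression $\ell_0+\sum_j\lambda_j\ell_j$ is a fixed nonzero polynomial of degree less than $3D$. If $0\in H_a(V)$, this polynomial vanishes at $\omega_a$. For uniform $\omega_a$, that has probability at most $1/\beta$. With independent uniform points, the average of $\alpha$ is therefore at most
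\[
\sqrt R\,\Big(\frac12+\frac1{2\beta}\Big)^\beta\le\frac{\sqrt{8R}}{B}.
\]
Fix points that attain this bound.

\emph{The bound on $\gamma$.} The polynomials $\mu_j=\lambda_j+\lambda'_j$ are uniform of degree less than $2D$, and
\[
\gamma=\sum_{(\ell_1,\ell_2,\ell_3)}\Pr[\mu_1\ell_1+\mu_2\ell_2+\mu_3\ell_3=0].
\]
The zero triple contributes $1$. Consider a nonzero triple with maximum degree $e$, attained say by $\ell_1$. Let its greatest common divisor $f$ have degree $e-j$, where $0\le j<D$. Any multiple of $f$ of degree less than $2D+e$ is a polynomial combination of $\ell_1,\ell_2,\ell_3$. Reduce the coefficients of $\ell_2$ and $\ell_3$ modulo $\ell_1$. They then have degree less than $e$, which forces the coefficient of $\ell_1$ to have degree less than $2D$. So the linear map $\mu\mapsto\mu_1\ell_1+\mu_2\ell_2+\mu_3\ell_3$ has rank at least $2D+j$.

For a given $j$ there are at most $2^{D-j}$ choices of $f$ and $2^{3j+3}$ choices of the three cofactors. Hence
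\[
\gamma\le1+\sum_{j<D}2^{D-j}\,2^{3j+3}\,2^{-2D-j}\le9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $\eps_0\le1/3$ and put $\theta=3\eps$. If $n\theta^4<48\cdot2^{18}$, then $n^{2/3}/\eps^{4/3}=O(\sqrt n/\eps^2)$ and Fact~\ref{fact:cdks} applies.

Otherwise $\sqrt n/\eps^2=O(n^{2/3}/\eps^{4/3})$. Let $D\ge1$ be maximal such that $R=2^{6D}$ satisfies $48R^3\le n\theta^4$. Let $B=2^\beta$ be the power of two with $R^2/\theta^4\le B<2R^2/\theta^4$. Then $BR\le n/24$. The system of Lemma~\ref{lem:hash} has $\alpha^2RB\le8R^2/B\le8\theta^4$.

Since $D,\beta=O(\log n)$, we have $\log N=O(\log^9n)$. Also $R^2B/\theta^4\le B^2\le n^2$. So the hypotheses of Proposition~\ref{prop:hard} hold when $d\ge C\log^9n$ for a large constant $C$. They imply $\log N\le d/2$, so the network has at most $3d/2+6BR\le n$ nodes. Pad it with isolated constant nodes. The alternatives are at distance at least $\theta/2>\eps$, and hence
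\[
m^*(n,d,\eps)=\Omega\big(2^{d/2}R^2/\theta^4\big)=\Omega\big(2^{d/2}n^{2/3}/\eps^{4/3}\big).\qedhere
\]
\end{proof}

\subsection{The Case of Small Degree}

Here we use hashes of constant length, and then trade in-degree for additional nodes.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}]
Fix $h\ge1$. Take $\theta=1$, $\beta=9h$, $\Sigma=\F_2^2$ and $W=\{0\}$, so that $\gamma=1$. For independent uniformly random linear maps $H_a$, the average of $\alpha$ is at most $R(5/8)^\beta$. Fix maps that attain this bound. Then
\[
\alpha^2RB\le\big(8\cdot(25/32)^9\big)^h\le1,\qquad N^2R^2B=2^{83h}.
\]
So Proposition~\ref{prop:hard} applies with in-degree $d'=d+83h$. It gives a network with $d+O(h)$ roots and $O(2^{10h})$ other nodes. Testing it at distance $1/2$ requires $\Omega(2^{d'/2}R\sqrt B)=\Omega(2^{d/2}2^{47h})$ samples.

We now reduce the in-degree to $d$. For each node $v$ with more than $d$ parents, keep $d-1$ of them, and let $j\le83h+1$ be the number of the others. Use $O(2^j)$ two-input gates to compute the indicators of all assignments to these $j$ parents. For each assignment, add a node whose parents are its indicator and the $d-1$ kept parents. This node is $0$ when the indicator is off, and follows the table of $v$ otherwise. Recover $v$ with a binary tree of OR gates.

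The new DAG has in-degree at most $d$ and does not depend on the tables. Every new node is a fixed function of the original ones. So the transformation only re-encodes the samples, and it preserves both distances and the lower bound.

The resulting network has $d+O(2^{93h})$ nodes. Since $d<n/2$, we can choose $h$ with $2^{93h}=\Theta(n)$ so that there are at most $n$ nodes, and then pad. (If no $h\ge1$ fits, then $n$ is bounded and the claim is trivial.) This gives $m^*(n,d,\eps)=\Omega(2^{d/2}n^{47/93})$, and $47/93=1/2+1/186$.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
For (a), couple the two processes optimally at each step, and take a union bound over the first step at which they disagree.

For (b) we use a weighting argument that is standard for martingale inequalities~\cite{Gar73}; the same device appears in Lemma~\ref{lem:signal3}. All expectations are under $P$. Write $h_i^2=h^2(r_i,r'_i)$ and let $\zeta_i=\sqrt{P'(x_i\mid x_{<i})/P(x_i\mid x_{<i})}$. Then
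\[
\E[1-\zeta_i\mid x_{<i}]=h_i^2/2,\qquad \E[(1-\zeta_i)^2\mid x_{<i}]\le h_i^2 .
\]
Let $Z_i=\zeta_1\cdots\zeta_i$ and $V_i=(1-Z_i)_+^2$, with $V_0=0$. We claim that $\E[V_i\mid x_{<i}]\le V_{i-1}+h_i^2$. If $z=Z_{i-1}\ge1$, this holds because $V_i\le(1-\zeta_i)^2$. If $z<1$, then
\[
\E[(1-z\zeta_i)^2\mid x_{<i}]\le(1-z)^2+z(1-z)h_i^2+z^2h_i^2\le V_{i-1}+h_i^2 .
\]

Fix $\eta>0$. Put $\sigma_i=(\eta+\sum_{j\le i}h_j^2)^{1/2}$, $a_i=\one[\sigma_i\le1]/\sigma_i$ and $\rho=\E\min\{1,\sigma_n\}$. The weights $a_i$ are nonincreasing, and $a_i$ is determined by $x_{<i}$. Therefore
\[
\E[a_nV_n]\le\E\sum_ia_ih_i^2\le2\,\E\sum_{i:\,\sigma_i\le1}(\sigma_i-\sigma_{i-1})\le2\rho .
\]
Since $(1-Z_n^2)_+\le2\sqrt{V_n}$, Cauchy--Schwarz gives
\[
\dtv(P,P')=\E(1-Z_n^2)_+\le\Pr[\sigma_n>1]+2\sqrt{\E[a_nV_n]\cdot\rho}\le(1+2\sqrt2)\rho .
\]
Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
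The test first checks that the variance of the kernel statistic is not too large, and then computes the statistic. The truncation in the analysis is of a kind commonly used for U-statistics~\cite{GLZ00}.

Rescale so that $\tau=1$. Let $\psi=\phi-\E_Q\phi$ and $\tilde\Gamma(x,y)=\langle\psi(x),\psi(y)\rangle$. Then $\|\psi\|\le2m$. Centering is an orthogonal projection in $L^2(Q\otimes Q)$, so $\|\tilde\Gamma\|_Q\le m$. Put $u=\tilde\Gamma^2/m^4\in[0,16]$ and $K=10^4$. From independent samples compute
\[
U=\sum_{j,l\le Km}u(X_j,Y_l),\qquad Z=\frac1{m^2}\sum_{j,l\le m}\tilde\Gamma(X'_j,Y'_l),
\]
and reject if $U>600K^2$ or $Z>40$. Errors of at most $1$ in $\tilde\Gamma$ change $U$ by at most $9K^2$ and $Z$ by at most $1$. The margins below absorb them.

If $P=Q$, then $\E U\le K^2$, $\E Z=0$ and $\Var Z\le1$. So $U\le300K^2$ and $Z\le20$ with probability at least $0.99$.

Now suppose $\Delta(\Gamma)\ge C_1$. We show that $U>900K^2$ or $Z>60$ with probability at least $0.99$. We choose large constants $L$, $L'$ and $C_1$, in that order. Let
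\[
\cG=\{x:\E_{y\sim P}\,u(x,y)\le L/m\},\qquad u'(x,y)=u(x,y)\one_\cG(x)\one_\cG(y).
\]

\emph{Case 1: $P(\cG^c)>1/(1000m)$.} With probability at least $1-\exp(-10)$, some $X_j$ lies outside $\cG$. Given such an $X_j$, the sum $\sum_lu(X_j,Y_l)$ has mean $M\ge KL$ and variance at most $16M$. For large $L$, Chebyshev's inequality gives $U>900K^2$ with the required probability.

\emph{Case 2: $\E_{P\otimes P}\,u'>L'/m^2$.} The sum $\sum_{j,l}u'(X_j,Y_l)$ is at most $U$ and has mean $M\ge K^2L'$. Its variance is at most $(16+2KL)M$, because $u'\le16$ and all its row and column means are at most $L/m$. For large $L'$, Chebyshev's inequality again applies.

\emph{Case 3: neither of the above.} With probability at least $0.998$, all $2m$ samples defining $Z$ lie in $\cG$. Conditioned on this, they are independent with law $P'=P(\cdot\mid\cG)$. Let $v=\E_{P'}\psi$. Then
\[
\|v-\E_P\psi\|\le2m\|P-P'\|_1\le1,\qquad \E_{P'\otimes P'}\tilde\Gamma^2\le2L'm^2 .
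\]
In particular $\|v\|\ge\sqrt{C_1}-1$. Moreover
\[
\E_{P'}\langle\psi,v\rangle^2\le\|v\|^2\,\big\|\E_{P'}\psi\psi^{\top}\big\|_F=\|v\|^2\big(\E_{P'\otimes P'}\tilde\Gamma^2\big)^{1/2}.
\]
So the conditional mean of $Z$ is $\|v\|^2$, and its conditional variance is at most
\[
\frac{\E_{P'\otimes P'}\tilde\Gamma^2}{m^2}+\frac{2\,\E_{P'}\langle\psi,v\rangle^2}{m}\le2L'+2\sqrt{2L'}\,\|v\|^2 .
\]
For large $C_1$, Chebyshev's inequality gives $Z>60$ with conditional probability at least $0.999$.
\end{proof}

\end{document}
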